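\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of the roughness of LQG geodesics]
{A short proof of the roughness of geodesics in Liouville quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fan and Goswami showed that, for every $\xi>0$, all geodesics of the Liouville quantum gravity (LQG)
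metric have Euclidean Hausdorff dimension larger than $1$. We give a short proof of their theorem.
We observe that events $E_j$ determined by the Gaussian free field, modulo constants, in disjoint
disks always satisfy $\PP[\bigcap E_j]\le\prod\PP[E_j]^{1/2}$. A one-step recursion then produces a
regular Cantor set of dimension larger than $1$ inside every geodesic. The argument needs neither
estimates on harmonic extensions of the field nor the Aizenman--Burchard criterion.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
The LQG metric with parameter $\xi>0$ is the random distance function $D_h$ on the plane obtained,
informally, by weighting Euclidean length by $e^{\xi h}$, where $h$ is a Gaussian free field (GFF).
It was constructed in a series of works including \cite{DDDF20,GM21} for subcritical $\xi$ and
\cite{DG23a,Pfe24,DG23b} for all $\xi$. The survey \cite{DDG22} describes this development.

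The Euclidean dimension of its geodesics is unknown. In the subcritical phase it is smaller than $2$
\cite{MQ20}, and it takes one deterministic value for all geodesics from a fixed point \cite{GPS22}
and for all interior segments of geodesics \cite{BK26}. It was expected to exceed $1$ \cite{DDG22},
and Ding and Zhang \cite{DZ19} obtained a discrete result in this direction for small $\xi$. Fan and
Goswami \cite{FG24} settled the question for every $\xi$, and theirs is the only proof we know of.
The purpose of this article is to give a simpler one.

\subsection{Lower bound on the dimension of LQG geodesics}
Throughout, a geodesic joins two distinct points at finite distance. The metric is defined in
Section~\ref{sec:def}.

\begin{theorem}[Fan and Goswami]\label{thm:main}
Let $\xi>0$ and let $D_h$ be the $\xi$-LQG metric of a whole-plane GFF $h$. There is a deterministic
$s=s(\xi)>1$ such that, almost surely, every $D_h$-geodesic has Euclidean Hausdorff dimension at
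least $s$.
\end{theorem}

Geodesics are rough because any given disk has a fixed positive chance of being a \emph{hole}, that
is, of being cheaper to go around than to enter. A geodesic can be nearly straight only along a long
row of disks none of which is a hole. The difficulty is that the field is correlated across all
disks and all scales. We deal with this by a single inequality. For an open disk $B$, let $\cF(B)$
be the completed $\sigma$-algebra generated by $h|_B$ modulo additive constants, that is, by the
variables $(h,\varphi)$ with $\varphi\in C_c^\infty(B)$ and $\int\varphi=0$.

\begin{proposition}\label{prop:dec}
If $B_1,\dots,B_n$ are disjoint open disks and $E_j\in\cF(B_j)$ for each $j$, then
\begin{equation}\label{eq:dec}
\PP[E_1\cap\dots\cap E_n]\le\prod_{j=1}^n\PP[E_j]^{1/2}.
\end{equation}
\end{proposition}

Call a path an \emph{$R$-arc} if it stays within Euclidean distance $R$ of its starting point and
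ends at distance exactly $R$ from it. From \eqref{eq:dec} we will derive the following.

\begin{proposition}\label{prop:tree}
There is an integer $\lambda=\lambda(\xi)\ge2$ such that, almost surely, every $D_h$-geodesic
contains a nonempty family $\mathcal A$ of arcs with this property: each $R$-arc in $\mathcal A$
contains $\lambda+1$ members of $\mathcal A$ which are $(R/\lambda)$-arcs at mutual distances at
least $R/\lambda^2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s=\log(\lambda+1)/\log\lambda>1$. Start from an $R$-arc in $\mathcal A$ and apply
Proposition~\ref{prop:tree} repeatedly. Generation $k$ consists of $(\lambda+1)^k=\lambda^{ks}$ arcs
of diameter at most $2R\lambda^{-k}$, at mutual distances at least $R\lambda^{-k-1}$. Let $\mu$ be
the probability measure on the geodesic which, for every $k$, gives mass $\lambda^{-ks}$ to each of
these arcs. A set $U$ with $R\lambda^{-k-2}\le\diam U<R\lambda^{-k-1}$ meets at most one arc of
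generation $k$, so $\mu(U)\le\lambda^{-ks}\le(\lambda^2\diam U/R)^s$. The mass distribution
principle \cite[Chapter~4]{Fal03} gives the theorem.
\end{proof}

\subsection{Relation to earlier work}
The proof in \cite{FG24} applies the Markov property of the GFF in many disks of different sizes.
It controls the harmonic parts by Fernique's inequality, Gaussian concentration and a summation of
covariances over pairs of scales. This gives a nearly geometric crossing estimate for suitably
balanced families of disks. A union bound over nested sequences of rectangles and a theorem of
Aizenman and Burchard \cite[Theorem~5.1]{AB99} then finish the argument. Here the analysis of
harmonic parts is replaced by \eqref{eq:dec}, which comes from a reflection in a circle. The nested
rectangles and the theorem from \cite{AB99} are replaced by the recursion \eqref{eq:rec}. We do not
discuss the companion result of \cite{FG24} on Liouville first passage percolation.

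Several ingredients are borrowed, although we include their proofs. The one-disk estimate,
Lemma~\ref{lem:hole}, is from \cite[Section~3]{FG24} and goes back to Miller and Qian \cite{MQ20}.
Cutting a path into separated pieces, gaining extra pieces when it is not straight, and building a
Cantor set from them is the method of \cite[Section~5]{AB99}. Recursions for good and bad boxes have
been standard in fractal percolation since \cite{CCD88}; on paths in that model see
\cite{Cha96,BCJM13,GGJ26}. Lemma~\ref{lem:holder} is a known form of the Brascamp--Lieb inequality
\cite{BL76,CDP15}. Bounds of the same shape as \eqref{eq:dec} are classical for the massive free
field \cite{GRS75} and for stationary Gaussian processes \cite{KLS82}. For the whole-plane GFF,
near-independence is known for concentric annuli \cite{MQ20,GM20} and for separated disks of equal
size \cite{GM21}, but we have not seen \eqref{eq:dec} stated before.

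\medskip

Section~\ref{sec:def} lists the facts about $h$ and $D_h$ that we use. Section~\ref{sec:holes}
introduces holes and proves Proposition~\ref{prop:dec}, and Section~\ref{sec:cells} proves
Proposition~\ref{prop:tree}. We write $B(z,r)$ for an open Euclidean disk and $A(z,r,r')$ for the
annulus $\{w:r<|w-z|<r'\}$. The letter $C$ stands for an absolute constant whose value may vary.

\section{Definition and basic properties of the LQG metric}\label{sec:def}

The whole-plane GFF is a random distribution $h$ whose pairings with functions
$\varphi\in C_c^\infty(\CC)$ of integral zero are jointly Gaussian and centered, with
\begin{equation}\label{eq:var}
\Var(h,\varphi)=-\iint\log|x-y|\,\varphi(x)\varphi(y)\,dx\,dy.
\end{equation}
We fix its additive constant by making its average on the unit circle vanish. Modulo constants, the
law of $h$ is invariant under translations and dilations, and it is equivalent to the law of $h+f$
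for every $f\in C_c^\infty(\CC)$ (the Cameron--Martin theorem). See \cite{BP25}.

Paths are continuous for the Euclidean topology, and $\len(P)$ is the $D_h$-length of $P$. A path is
a geodesic if its length equals the distance between its endpoints. For an open set $U$, the
internal metric $D_h(\cdot,\cdot\,;U)$ is obtained by minimizing length over paths in $U$. By
\cite{GM21,DG23b} there is a measurable map $g\mapsto D_g$ from distributions to lower
semicontinuous metrics on $\CC$ with values in $[0,\infty]$, essentially unique up to a constant
factor, which satisfies the following whenever $g$ is a whole-plane GFF plus a possibly random
continuous function.
\begin{enumerate}
\item[I.] \emph{Length space.} A.s., the distance between any two points is the infimum of the
lengths of the paths joining them.
\item[II.] \emph{Locality.} For each fixed open $U$, the metric $D_g(\cdot,\cdot\,;U)$ is a.s.\
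determined by $g|_U$.
\item[III.] \emph{Weyl scaling.} A.s., for all continuous $f$, the metric $D_{g+f}$ is obtained by
minimizing over paths the integral of $e^{\xi f}$ against $D_g$-length.
\item[IV.] \emph{Coordinate change.} There is $Q=Q(\xi)$ such that, for fixed $z\in\CC$ and $r>0$,
a.s.\ $D_g(z+ru,z+rv)=D_{g(z+r\,\cdot)+Q\log r}(u,v)$ for all $u,v$.
\item[V.] \emph{Finiteness.} Two fixed disjoint compact connected sets, each with more than one
point, in a fixed connected open set $U$ are a.s.\ at finite $D_g(\cdot,\cdot\,;U)$-distance.
\end{enumerate}

For an annulus $A$, let $D_h(\text{across }A)$ be the distance between its two boundary circles. By
Axiom~I, this is the infimum of the lengths of paths in $\overline A$ that join them. Let
$D_h(\text{around }A)$ be the infimum of the lengths of paths in $A$ that disconnect them. Almost
surely,
\begin{equation}\label{eq:finite}
D_h(\text{across }A)>0\qquad\text{and}\qquad D_h(\text{around }A)<\infty.
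\end{equation}
The first bound holds because a lower semicontinuous function attains its minimum on a compact set.
The second follows by applying Axiom~V in a ring of rectangles in $A$, each crossing the next.

\section{Simultaneous crossings of disks}\label{sec:holes}

We begin with a single disk. Say that $B(z,r)$ is a \emph{hole} if
\begin{equation}\label{eq:hole}
D_h\big(\text{around }A(z,3r/2,7r/4)\big)<D_h\big(\text{across }A(z,r,5r/4)\big).
\end{equation}

\begin{lemma}\label{lem:hole}
\textup{(a)} A hole $B(z,r)$ meets no geodesic whose endpoints both lie outside $B(z,2r)$.

\textup{(b)} The event that $B(z,r)$ is a hole belongs to $\cF(B(z,2r))$. Its probability $p=p(\xi)$
is positive and does not depend on $z$ or $r$.
\end{lemma}

\begin{proof}
(a) Take a path $\Gamma$ around the outer annulus which is shorter than the distance across the
inner one. Suppose that such a geodesic visits $B(z,r)$. It meets $\Gamma$ before and after the
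visit, and crosses the inner annulus in between. This part of the geodesic is longer than
$\len(\Gamma)$ and joins two points of $\Gamma$, which is impossible.

(b) By Weyl scaling, \eqref{eq:hole} is unchanged if we replace $h$ by $h-(h,\psi)$, where
$\psi\in C_c^\infty(B(z,2r))$ has integral $1$. Locality, applied to this field, shows that the
event belongs to $\cF(B(z,2r))$. By Axiom~IV and the invariance of $h$ modulo constants, its
probability is the same as for $z=0$ and $r=1$. In that case, by \eqref{eq:finite}, there is a
constant $K$ such that \eqref{eq:hole} holds with positive probability once its right side is
multiplied by $e^{\xi K}$. Take $f\in C_c^\infty(B(0,3/2))$ equal to $K$ on $B(0,4/3)$. Adding $f$
to $h$ multiplies the right side of \eqref{eq:hole} by $e^{\xi K}$ and does not change the left
side. So $B(0,1)$ is a hole for $h+f$ with positive probability, and $p>0$ by the Cameron--Martin
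theorem.
\end{proof}

\begin{remark}[Geometric decay]
Let the disks $B(z_j,2r_j)$, $1\le j\le n$, be disjoint. By Lemma~\ref{lem:hole} and
\eqref{eq:dec}, the probability that each $B(z_j,r_j)$ is visited by a geodesic with endpoints
outside $B(z_j,2r_j)$ is at most $(1-p)^{n/2}$. Whether crossing probabilities decay geometrically
in this generality was left open in \cite[Section~1.2]{FG24}.
\end{remark}

To pass to many disks we use two lemmas, proved in Section~\ref{sec:two}.

\begin{lemma}\label{lem:var}
Let $B_1,\dots,B_n$ be disjoint open disks, and let $\varphi_j\in C_c^\infty(B_j)$ have integral
zero. Then $\Var\sum_j(h,\varphi_j)\le2\sum_j\Var(h,\varphi_j)$.
\end{lemma}

\begin{lemma}\label{lem:holder}
Let $X_1,\dots,X_n$ be centered, jointly Gaussian random vectors such that
$\Var\sum_j a_j\cdot X_j\le2\sum_j\Var(a_j\cdot X_j)$ for all deterministic vectors $a_j$. Then, for
all Borel sets $S_j$,
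\[
\PP[X_j\in S_j\text{ for all }j]\le\prod_j\PP[X_j\in S_j]^{1/2}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:dec}]
Each $E_j$ can be approximated in probability by events that depend on finitely many of the
variables generating $\cF(B_j)$. For such events \eqref{eq:dec} is Lemma~\ref{lem:holder}, whose
hypothesis is Lemma~\ref{lem:var}.
\end{proof}

\subsection{Proof of Lemmas~\ref{lem:var} and \ref{lem:holder}}\label{sec:two}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
Write $(f,g)_\nabla=\frac1{2\pi}\int_\CC\nabla f\cdot\nabla g$. Let
$u_j(x)=-\int\log|x-y|\,\varphi_j(y)\,dy$ and $u=\sum_ju_j$. Then $-\Delta u_j=2\pi\varphi_j$. Since
$\int\varphi_j=0$, the function $u_j$ is bounded and $\nabla u_j=O(|x|^{-2})$. Integration by parts
gives $\int f\varphi_j=(f,u_j)_\nabla$ for every bounded Lipschitz $f$ with $\|f\|_\nabla<\infty$.
In particular, by \eqref{eq:var}, the claim reads $\|u\|_\nabla^2\le2\sum_j\|u_j\|_\nabla^2$.

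Let $f_j$ equal $u$ on $\overline{B_j}$, and extend it to the plane by reflection (inversion) in the
circle $\partial B_j$. Inversion preserves the Dirichlet integral and the disks are disjoint, so
\[
\sum_j\|f_j\|_\nabla^2=2\sum_j\frac1{2\pi}\int_{B_j}|\nabla u|^2\le2\|u\|_\nabla^2.
\]
As $f_j=u$ on the support of $\varphi_j$, the Cauchy--Schwarz inequality yields
\[
\|u\|_\nabla^2=\sum_j\int u\varphi_j=\sum_j\int f_j\varphi_j=\sum_j(f_j,u_j)_\nabla
\le\sqrt2\,\|u\|_\nabla\Big(\sum_j\|u_j\|_\nabla^2\Big)^{1/2}.\qedhere
\]
\end{proof}

Lemma~\ref{lem:holder} is a special case of \cite[Theorem~1(i)]{CDP15}. The short argument below is
modeled on Neveu's proof of hypercontractivity \cite{Nev76}.

\begin{proof}[Proof of Lemma~\ref{lem:holder}]
After linear changes of variables, each $X_j$ is a standard Gaussian vector. Realize
$(X_1,\dots,X_n)$ as the value at time $1$ of a Brownian motion $(W_1,\dots,W_n)$. Each $W_j$ is a
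standard Brownian motion, and their joint covariance matrix is at most twice the identity. Let
$Y_j=\mathbf 1\{X_j\in S_j\}+\varepsilon$ with $\varepsilon>0$. The martingale representation
theorem for $W_j$ and It\^o's formula give an adapted process $a_j$ with
\[
Y_j=\EE[Y_j]\exp\Big(\int_0^1a_j\cdot dW_j-\frac12\int_0^1|a_j|^2dt\Big).
\]
The local martingale $L=\frac12\sum_j\int a_j\cdot dW_j$ has
$\langle L\rangle_1\le\frac12\sum_j\int_0^1|a_j|^2dt$. Hence
\[
\prod_jY_j^{1/2}\le\exp\big(L_1-\tfrac12\langle L\rangle_1\big)\prod_j\EE[Y_j]^{1/2}.
\]
The exponential has mean at most $1$. Take expectations and let $\varepsilon\to0$.
\end{proof}

\section{Subdivision of geodesics}\label{sec:cells}

We now prove Proposition~\ref{prop:tree}. Let $n$ be a large integer and put $\lambda=n^3$. A
\emph{scale} is a number $R\in\{1,\lambda^{-1},\lambda^{-2},\dots\}$. A \emph{cell} is a pair
$(z,R)$ consisting of a scale $R$ and a center $z\in R\ZZ^2$. Its \emph{children} are the cells
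$(w,R/\lambda)$ with $|w-z|\le3R$; there are at most $M=49\lambda^2$ of them. Cells of the same
scale $R$ are \emph{separated} if their centers are at least $8R$ apart, so that the disks $B(z,4R)$
are disjoint. The \emph{$R$-cell of a point} $x$ is $(z,R)$, where $z$ is the point of $R\ZZ^2$
nearest to $x$, with ties broken by a fixed rule. Note that $|x-z|<R$.

\begin{definition}\label{def:bad}
A cell of scale $R$ is \emph{clear} if it has two children with centers $u,v$ such that
$|u-v|\ge R/2$ and none of the disks
\begin{equation}\label{eq:row}
B\Big(u+\frac jn(v-u),\ \frac R{8n}\Big),\qquad 1\le j\le n,
\end{equation}
is a hole. A cell is \emph{$0$-bad} if it is clear, and \emph{$(k+1)$-bad} if it is clear or has
three separated $k$-bad children. It is \emph{bad} if it is $k$-bad for some $k$, and \emph{good}
otherwise. An $R$-arc is \emph{good} if $R$ is a scale and the $R$-cell of its starting point is
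good.
\end{definition}

By induction, a $k$-bad cell is $(k+1)$-bad. So a good cell is not clear and does not have three
separated bad children.

\begin{lemma}\label{lem:bad}
If $n$ is large enough in terms of $\xi$, the event that a cell $(z,R)$ is bad belongs to
$\cF(B(z,4R))$ and has probability at most $10^{-8}$.
\end{lemma}

\begin{proof}
When their radii are doubled, the disks \eqref{eq:row} are disjoint and lie in $B(z,4R)$. Also
$B(w,4R/\lambda)\subset B(z,4R)$ for every child $(w,R/\lambda)$. By Lemma~\ref{lem:hole}(b) and
induction, the event that $(z,R)$ is $k$-bad therefore belongs to $\cF(B(z,4R))$. Let $q_k$ be the
supremum of its probability over all cells. Union bounds and \eqref{eq:dec} give
\begin{equation}\label{eq:rec}
q_0\le\delta:=M^2(1-p)^{n/2},\qquad q_{k+1}\le\delta+M^3q_k^{3/2}.
\end{equation}
Since $M=49n^6$, we have $M^3\sqrt{2\delta}\le1/2$ for large $n$. Induction then gives
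$q_k\le2\delta\le10^{-8}$ for all $k$, and we let $k\to\infty$.
\end{proof}

The next two lemmas say that good arcs multiply and that they can be found on every path. The first
is deterministic.

\begin{lemma}\label{lem:branch}
Let $n$ be larger than a suitable absolute constant. A good $R$-arc which meets no hole of radius
$R/(8n)$ contains $\lambda+1$ good $(R/\lambda)$-arcs at mutual distances at least $R/\lambda^2$.
\end{lemma}

\begin{lemma}\label{lem:seed}
Let $n$ be as in Lemma~\ref{lem:bad}. Almost surely, every path with distinct endpoints contains a
good $R$-arc for all sufficiently small scales $R$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Fix $n=n(\xi)$ so that both lemmas apply. Given a geodesic, take a subpath $P$ with distinct
endpoints which stays at some Euclidean distance $\eta>0$ from the endpoints of the geodesic. By
Lemma~\ref{lem:hole}(a), $P$ meets no hole of radius less than $\eta/3$. Let $\mathcal A$ consist of
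all good $R$-arcs in $P$ with $R<\eta/3$. This family is nonempty by Lemma~\ref{lem:seed} and has
the required property by Lemma~\ref{lem:branch}.
\end{proof}

\subsection{Proof of Lemmas~\ref{lem:branch} and \ref{lem:seed}}
Both proofs use the \emph{$r$-chain} $x_i=P(t_i)$ of a path $P:[0,1]\to\CC$. Set $t_0=0$. As long as
$|P(1)-x_i|\ge r$, let $t_{i+1}$ be the last time at which $P$ is at distance $r$ from $x_i$. Then
\begin{equation}\label{eq:chain}
|x_{i+1}-x_i|=r\qquad\text{and}\qquad|P(t)-x_i|\ge r\quad\text{for all }t\ge t_{i+1}.
\end{equation}
The points $x_i$ are thus at least $r$ apart, so the chain stops at some $x_N$, and $|P(1)-x_N|<r$.

\begin{proof}[Proof of Lemma~\ref{lem:branch}]
Let $P$ be the arc, let $a$ and $b$ be its first and last points, and let $(z,R)$ be the $R$-cell of
$a$. The $(R/\lambda)$-cell of any point of $P$ is a child of $(z,R)$. Let $x_0,\dots,x_N$ be the
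$r$-chain of $P$ with $r=R/(\lambda-1)$.

We first show that $N\ge\lambda+1000$. If not, the polygonal line through $a=x_0,\dots,x_N,b$ has
length at most $(N+1)r\le R(1+C/\lambda)$. For any point $c$ of the segment $[a,b]$, this line meets
the perpendicular to $[a,b]$ through $c$ at some point $y$, and
\[
\sqrt{R^2+4|y-c|^2}\le|y-a|+|y-b|\le R(1+C/\lambda).
\]
So $|y-c|\le CR/\sqrt\lambda$, while $y$ is within $r$ of $P$. Let $u,v$ be the centers of the
$(R/\lambda)$-cells of $a,b$. Then $|u-v|\ge R/2$, and each point of $[u,v]$ is within $R/\lambda$
of $[a,b]$, hence within $CR/\sqrt\lambda=CRn^{-3/2}$ of $P$. For large $n$ this is less than
$R/(8n)$. Thus $P$ meets all the disks \eqref{eq:row}, and none of them is a hole. So $(z,R)$ is
clear, a contradiction.

For $i<N$, let $P_i$ be the $(R/\lambda)$-arc obtained by following $P$ from time $t_i$ until it
first reaches distance $R/\lambda$ from $x_i$. By \eqref{eq:chain}, these $N$ arcs are at mutual
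distances at least $r-R/\lambda\ge R/\lambda^2$. It remains to count those that are not good. A
maximal separated family of bad children of $(z,R)$ has at most two members. If $P_i$ is not good,
then by maximality $x_i$ is within $9R/\lambda<9r$ of the center of one of them. The disks
$B(x_i,r/2)$ are disjoint, so comparing areas shows that this happens for at most $2\cdot19^2=722$
indices $i$. At least $N-722\ge\lambda+1$ of the arcs are good.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:seed}]
For a scale $R$, put $k=\lceil R^{-1/2}\rceil$. Consider the sequences of $k$ separated cells of
scale $R$ whose first center lies in $B(0,1/R)$ and whose consecutive centers are within $12R$ of
each other. There are at most $9R^{-4}\,625^k$ of them. By Lemma~\ref{lem:bad} and \eqref{eq:dec},
each consists entirely of bad cells with probability at most $10^{-4k}$. The product
$9R^{-4}16^{-k}$ is summable over the scales. By the Borel--Cantelli lemma, almost surely, for all
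small $R$ every such sequence contains a good cell.

Now let $P$ be any path with distinct endpoints. Its $10R$-chain satisfies
$10R(N+1)>|P(1)-P(0)|$, so $N\ge k$ for small $R$. For small $R$, the $R$-cells of
$x_0,\dots,x_{k-1}$ therefore form one of the sequences above, and the cell of some $x_i$ with $i<N$
is good. Following $P$ from time $t_i$ until it first reaches distance $R$ from $x_i$ gives a good
$R$-arc.
\end{proof}

\begin{thebibliography}{DDDF20}

\bibitem[AB99]{AB99} M.~Aizenman and A.~Burchard, \emph{H\"older regularity and dimension bounds for
random curves}, Duke Math. J. \textbf{99} (1999), 419--453.

\bibitem[BCJM13]{BCJM13} E.~Broman, F.~Camia, M.~Joosten and R.~Meester, \emph{Dimension
(in)equalities and H\"older continuous curves in fractal percolation}, J. Theoret. Probab.
\textbf{26} (2013), arXiv:1111.6848.

\bibitem[BK26]{BK26} M.~Bhatia and K.~Kavvadias, \emph{Uniformity of extremal behaviour along
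geodesics in Liouville quantum gravity}, arXiv:2608.22693.

\bibitem[BL76]{BL76} H.~J. Brascamp and E.~H. Lieb, \emph{Best constants in Young's inequality, its
converse, and its generalization to more than three functions}, Adv. Math. \textbf{20} (1976),
151--173.

\bibitem[BP25]{BP25} N.~Berestycki and E.~Powell, \emph{Gaussian free field and Liouville quantum
gravity}, Cambridge University Press, 2025.

\bibitem[CCD88]{CCD88} J.~T. Chayes, L.~Chayes and R.~Durrett, \emph{Connectivity properties of
Mandelbrot's percolation process}, Probab. Theory Related Fields \textbf{77} (1988), 307--324.

\bibitem[CDP15]{CDP15} W.-K. Chen, N.~Dafnis and G.~Paouris, \emph{Improved H\"older and reverse
H\"older inequalities for Gaussian random vectors}, Adv. Math. \textbf{280} (2015),
arXiv:1306.2410.

\bibitem[Cha96]{Cha96} L.~Chayes, \emph{On the length of the shortest crossing in the super-critical
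phase of Mandelbrot's percolation process}, Stochastic Process. Appl. \textbf{61} (1996), 25--43.

\bibitem[DDDF20]{DDDF20} J.~Ding, J.~Dub\'edat, A.~Dunlap and H.~Falconet, \emph{Tightness of
Liouville first passage percolation for $\gamma\in(0,2)$}, Publ. Math. Inst. Hautes \'Etudes Sci.
\textbf{132} (2020).

\bibitem[DDG22]{DDG22} J.~Ding, J.~Dub\'edat and E.~Gwynne, \emph{Introduction to the Liouville
quantum gravity metric}, Proceedings of the International Congress of Mathematicians 2022.

\bibitem[DG23a]{DG23a} J.~Ding and E.~Gwynne, \emph{Tightness of supercritical Liouville first
passage percolation}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem[DG23b]{DG23b} J.~Ding and E.~Gwynne, \emph{Uniqueness of the critical and supercritical
Liouville quantum gravity metrics}, Proc. Lond. Math. Soc. \textbf{126} (2023).

\bibitem[DZ19]{DZ19} J.~Ding and F.~Zhang, \emph{Liouville first passage percolation: geodesic
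length exponent is strictly larger than 1 at high temperatures}, Probab. Theory Related Fields
\textbf{174} (2019), arXiv:1610.02766.

\bibitem[Fal03]{Fal03} K.~Falconer, \emph{Fractal geometry: mathematical foundations and
applications}, 2nd ed., Wiley, 2003.

\bibitem[FG24]{FG24} Z.~Fan and S.~Goswami, \emph{Roughness of geodesics in Liouville quantum
gravity}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{60} (2024), arXiv:2205.00676.

\bibitem[GGJ26]{GGJ26} S.~Ganguly, V.~Ginsburg and K.~Jing, \emph{Directed fractal percolation and
non-Lipschitz variants}, arXiv:2610.12366.

\bibitem[GM20]{GM20} E.~Gwynne and J.~Miller, \emph{Local metrics of the Gaussian free field}, Ann.
Inst. Fourier \textbf{70} (2020).

\bibitem[GM21]{GM21} E.~Gwynne and J.~Miller, \emph{Existence and uniqueness of the Liouville
quantum gravity metric for $\gamma\in(0,2)$}, Invent. Math. \textbf{223} (2021).

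\bibitem[GPS22]{GPS22} E.~Gwynne, J.~Pfeffer and S.~Sheffield, \emph{Geodesics and metric ball
boundaries in Liouville quantum gravity}, Probab. Theory Related Fields \textbf{182} (2022),
arXiv:2010.07889.

\bibitem[GRS75]{GRS75} F.~Guerra, L.~Rosen and B.~Simon, \emph{The $P(\phi)_2$ Euclidean quantum
field theory as classical statistical mechanics}, Ann. of Math. \textbf{101} (1975).

\bibitem[KLS82]{KLS82} A.~Klein, L.~J. Landau and D.~S. Shucker, \emph{Decoupling inequalities for
stationary Gaussian processes}, Ann. Probab. \textbf{10} (1982), 702--708.

\bibitem[MQ20]{MQ20} J.~Miller and W.~Qian, \emph{The geodesics in Liouville quantum gravity are not
Schramm--Loewner evolutions}, Probab. Theory Related Fields \textbf{177} (2020), arXiv:1812.03913.

\bibitem[Nev76]{Nev76} J.~Neveu, \emph{Sur l'esp\'erance conditionnelle par rapport \`a un mouvement
brownien}, Ann. Inst. H. Poincar\'e Sect. B \textbf{12} (1976), 105--109.

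\bibitem[Pfe24]{Pfe24} J.~Pfeffer, \emph{Weak Liouville quantum gravity metrics with matter central
charge $\mathbf c\in(-\infty,25)$}, Probab. Math. Phys. \textbf{5} (2024).

\end{thebibliography}

\end{document}
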